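\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\shad}{\partial_2}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{A short proof of the spectral extremal theorem\\ for uniform hypergraphs whose shadow excludes\\ a complete or complete bipartite minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shadow of a hypergraph joins two vertices when some hyperedge contains both. For $k\ge3$ and large $n$, Liu and O found the $n$-vertex $k$-uniform hypergraph of largest spectral radius whose shadow has no $K_t$ minor, or no $K_{s,t}$ minor. We give a short proof of their whole classification, including the exceptional components and the uniqueness statements. After the heavy coordinates of a Perron vector are fixed, the contribution of each remaining vertex is bounded by the maximum of a polynomial in one variable. This bound yields the dominating clique in all parameter ranges at once. It is at most a convex function of the degree, so one majorization statement for degree sequences reduces the rest of the problem to a few explicit graphs. Apart from classical facts, the proof uses only the edge bounds of Mader and of Ding, Johnson and Seymour.
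\end{abstract}

\bigskip
\noindent
\textbf{Keywords:} uniform hypergraph, spectral radius, clique tensor, graph minor, majorization\\
\textbf{AMS subject classification 2020:} 05C65, 05C50, 05C83

\section{Introduction}\label{sec:intro}

How large can the spectral radius of an $n$-vertex graph be if a fixed minor is forbidden? Following work of Nikiforov~\cite{N} on $K_{2,t}$, Tait~\cite{T} answered this question for large $n$ when the minor is $K_t$, and when it is $K_{s,t}$ and $t$ divides $n-s+1$. Zhai and Lin~\cite{ZL} dealt with the other residues, where three exceptional graphs enter the answer. Zhai, Fang and Lin~\cite{ZFL} later proved a structure theorem for general families of forbidden minors.

The question extends to uniform hypergraphs through the adjacency tensor~\cite{CD}, and to the cliques of a graph through the clique tensor~\cite{LB}. Ellingham, Lu and Wang~\cite{ELW} treated outerplanar $3$-uniform hypergraphs. Recently Liu and O~\cite{LO} solved the problem for complete and complete bipartite minors in every uniformity. The purpose of this paper is to give a simpler proof of their result.

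Graphs are finite and simple, $k\ge3$, and all parameters other than $n$ are fixed. For a vector $x$ and a vertex set $F$, the \emph{weight} of $F$ is $x^F=\prod_{v\in F}x_v$ and its \emph{mass} is $\sum_{v\in F}x_v^k$. The spectral radius of a $k$-uniform hypergraph $\HH$ is
\begin{equation}\label{eq:var}
\rho(\HH)=\max\Bigl\{k\sum_{F\in E(\HH)}x^F:\ x\ge0,\ \sum_vx_v^k=1\Bigr\},
\end{equation}
and a maximizer is a \emph{Perron vector}. Two vertices are adjacent in the \emph{shadow} $\shad\HH$ if they lie in a common hyperedge. Let $\HH^{(k)}_M(n)$ be the class of $n$-vertex $k$-uniform hypergraphs with $M$-minor-free shadow. We write $\CC_k(G)$ for the hypergraph of $k$-cliques of $G$, $\vee$ for the join, and $\cup$ for the disjoint union of graphs. If $M$ has at most $k$ vertices, no member of the class has an edge. The following four theorems cover the other cases.

\begin{thm}[Liu--O~\cite{LO}]\label{thm:Kt}
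Let $t\ge k+1$, $a=t-2$ and $B=\CC_k(K_a\vee\overline{K_{n-a}})$. For large $n$, the only maximizer of $\rho$ in $\HH^{(k)}_{K_t}(n)$ is $B$. For every $n>a$, the number $\rho(B)$ is the only solution $\lambda>\binom{a-1}{k-1}$ of
\[
\lambda\Bigl(\lambda-\binom{a-1}{k-1}\Bigr)^{k-1}=\binom{a-1}{k-2}^{k-1}\binom a{k-1}(n-a)^{k-1}.
\]
In particular $\rho(B)^k\sim\binom{a-1}{k-2}^{k-1}\binom a{k-1}n^{k-1}$, and $\rho(B)^k=(n-k+1)^{k-1}$ if $t=k+1$.
\end{thm}

For $M=K_{s,t}$ we assume $2\le s\le t$ and $s+t\ge k+1$, and we set
\[
j=k-s+1,\qquad q=\Bigl\lfloor\frac{t+1}{s+1}\Bigr\rfloor,\qquad n-s+1=bt+p\quad(0\le p<t).
\]

\begin{thm}[Liu--O~\cite{LO}]\label{thm:asym}
Let $i=\min(s-1,k-1)$. Both $\rho(\CC_k(K_{s-1}\vee bK_t))$ and the maximum of $\rho$ on $\HH^{(k)}_{K_{s,t}}(n)$ equal $(c+o(1))n^{i/k}$, where
\[
c=\binom{s-1}{k-1}\Bigl(\frac{k-1}{s-1}\Bigr)^{(k-1)/k}\quad\text{if }j\le1,\qquad
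c=\frac1t\binom tj j^{j/k}\quad\text{if }j\ge2.
\]
In the Perron vector of $\CC_k(K_{s-1}\vee bK_t)$, the mass of $K_{s-1}$ tends to $i/k$.
\end{thm}

When $q\ge2$, denote by $F_{s,t}$ the graph of order $t+1$ whose complement consists of $q$ disjoint stars, $q-1$ of which are $K_{1,s}$. When $q=2$, subdividing the edge of $F_{s,t}$ between the two centers gives a graph $D_{s,t}$. The complement of the Petersen graph is $\overline P$. An \emph{extremal graph} is a maximizer of $\rho(\CC_k(G))$ among the $M$-minor-free graphs $G$ of order $n$.

\begin{thm}[Liu--O~\cite{LO}]\label{thm:low}
Let $k\le s$, let $n$ be large, and put
\[
H^*=\begin{cases}
(b-1)K_8\cup\overline P,& q=1,\ t=8,\ p=2,\\
(b-1)K_t\cup D_{s,t},& q=p=2,\\
(b-p)K_t\cup pF_{s,t},& 1\le p\le2q-2,\ (q,p)\ne(2,2),\\
bK_t\cup K_p,&\text{otherwise.}
\end{cases}
\]
Then $K_{s-1}\vee H^*$ is the only extremal graph, and $\CC_k(K_{s-1}\vee H^*)$ is the only maximizer of $\rho$ in $\HH^{(k)}_{K_{s,t}}(n)$.
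\end{thm}

\begin{thm}[Liu--O~\cite{LO}]\label{thm:high}
Let $k>s$ and let $n$ be large. Put $H^*=(b-1)K_8\cup\overline P$ if $(k,s,t,p)=(9,8,8,2)$, and $H^*=bK_t\cup K_p$ otherwise. Then $\CC_k(K_{s-1}\vee H^*)$ is the only maximizer of $\rho$ in $\HH^{(k)}_{K_{s,t}}(n)$. Unless $0<p<j$, the only extremal graph is $K_{s-1}\vee H^*$. For $0<p<j$ there are several extremal graphs, and each consists of $K_{s-1}\vee bK_t$ and $p$ further vertices that lie in no $k$-clique.
\end{thm}

The proof in~\cite{LO} has separate stability arguments for $j\le1$ and $j\ge2$, followed by three different treatments of the vertices not joined to the whole dominating clique. The rest of the graph is then found by local replacements when $j\le1$, by an inequality for weighted edges when $j=2$, and by a weighted version of a counting argument of Chao and Dong~\cite{ChD} when $j\ge3$. The last two inequalities are needed with gaps that are uniform in $n$.

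Our proof removes the constraint in~\eqref{eq:var} by a Lagrange multiplier and divides the weight of each clique among its vertices. Every light coordinate can then be optimized separately, which has two consequences. First, no estimate of these coordinates beyond $o(1)$ is needed: a vertex that misses part of the dominating clique loses a fixed fraction of its value, whatever its coordinate is. Second, the value of a vertex is at most a convex function of its degree, with equality in complete components. Hence one statement about degree sequences, Proposition~\ref{prop:major}, serves for all $j$. The weighted clique inequalities and their uniform gaps are not needed, and neither are separate spectral arguments for large components or for $t\le3$.

Several ingredients come from earlier work. The use of degree majorization in this problem and the description of the components of order $t+1$ are due to Zhai and Lin~\cite{ZL}. Lemma~\ref{lem:charge}, Proposition~\ref{prop:stab} and Lemma~\ref{lem:expand} adapt arguments of~\cite{LO}, as do some comparisons of explicit graphs, which are indicated where they occur. All of these are proved here.

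Section~\ref{sec:tools} fixes notation common to both minors. Section~\ref{sec:stab} finds the dominating clique and proves Theorems~\ref{thm:Kt} and~\ref{thm:asym}. Section~\ref{sec:deg} is about degree sequences, and Sections~\ref{sec:low} and~\ref{sec:high} prove Theorems~\ref{thm:low} and~\ref{thm:high}.

\section{Definitions and tools}\label{sec:tools}

We write $|J|$ and $e(J)$ for the numbers of vertices and edges of a graph $J$, and $S_\ell(J,x)$ for the total weight of its $\ell$-cliques. We quote two theorems, both of which are also used in~\cite{LO}.

\begin{thm}[Mader~\cite{M}]\label{thm:mader}
For each graph $M$ there is a constant $C$ such that the vertices of any $M$-minor-free graph can be ordered so that each has at most $C$ later neighbors.
\end{thm}

\begin{thm}[Ding--Johnson--Seymour~\cite{DJS}]\label{thm:djs}
Let $t\ge3$. A connected $K_{1,t}$-minor-free graph of order $\nu\ge t+2$ has at most $\binom t2+\nu-t$ edges.
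\end{thm}

Let $e_\ell(x_A)$ be the $\ell$th elementary symmetric polynomial in the coordinates of $x\ge0$ on $A$. If $A$ has mass $\beta$ and $1\le\ell\le|A|$, then Maclaurin's inequality and the power mean inequality give
\begin{equation}\label{eq:mac}
e_\ell(x_A)\le\binom{|A|}\ell\Bigl(\frac\beta{|A|}\Bigr)^{\ell/k},
\end{equation}
with equality exactly when $x$ is constant on $A$.

To treat both minors together, put
\[
(a,d)=(t-2,0)\quad\text{if }M=K_t,\qquad (a,d)=(s-1,t-1)\quad\text{if }M=K_{s,t},
\]
and
\[
h=n-a,\qquad i=\min(a,k-1),\qquad r=k-i,\qquad m_*=\binom d{r-1},\qquad\sigma=\frac ki .
\]
Thus $r=1$ for $K_t$ and $r=\max(j,1)$ for $K_{s,t}$, and always $m_*\ge1$. Implicit constants depend only on $k$ and $M$. A graph $H$ is \emph{admissible} if $K_a\vee H$ has no $M$ minor.

\begin{lem}\label{lem:reduce}
If $\HH$ maximizes $\rho$ in $\HH^{(k)}_M(n)$, then $G=\shad\HH$ is an extremal graph and $\rho(\HH)=\rho(\CC_k(G))$. If moreover $\CC_k(G)$ is connected apart from isolated vertices, then $\HH=\CC_k(G)$.
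\end{lem}

\begin{proof}
The first claim holds because $\HH\subseteq\CC_k(G)$, while $\shad\CC_k(G')\subseteq G'$ for every graph $G'$. A Perron vector $x$ of $\HH$ is therefore one of $\CC_k(G)$, and the edges missing from $\HH$ have weight zero. No edge of $\CC_k(G)$ has both zero and nonzero coordinates, since raising its zeros to a small $\varepsilon$ would gain at least a constant times $\varepsilon^{k-1}$ and add only $O(\varepsilon^k)$ to the mass. By connectivity all edges have positive weight.
\end{proof}

The hypergraphs in Theorems~\ref{thm:Kt}, \ref{thm:low} and~\ref{thm:high} are connected apart from isolated vertices. It is thus enough to determine the extremal graphs.

\begin{lem}\label{lem:join}
For $M=K_t$ the admissible graphs are the edgeless ones. For $M=K_{s,t}$ they are the graphs with no $K_{u,t+1-u}$ minor for any $1\le u\le s$. In both cases admissible graphs have maximum degree at most $d$, they are closed under minors and disjoint unions, and $K_{d+1}$ is admissible.
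\end{lem}

\begin{proof}
At most $a$ branch sets of a minor of $K_a\vee H$ meet $K_a$, and a vertex of $K_a$ can serve as any branch set. So $M$ is a minor of $K_a\vee H$ if and only if $M-X$ is a minor of $H$ for some set $X$ of $a$ vertices. The graphs $M-X$ are $K_2$ in the first case and the listed graphs in the second. They are connected, have $d+2$ vertices, and include $K_{1,d+1}$.
\end{proof}

\begin{lem}\label{lem:common}
In an $M$-minor-free graph, any $a+1$ vertices have fewer than $t$ common neighbors, and any $i+1$ vertices lie together in at most $m_*$ cliques of order $k$.
\end{lem}

\begin{proof}
The graph $K_{a+1,t}$ has an $M$ minor; for $M=K_t$, contract a matching of size $t-1$. The second claim is trivial if $r=1$. If $r\ge2$, then $i+1=s$, and the other $r-1$ vertices of the clique are chosen from at most $d$ common neighbors.
\end{proof}

The next lemma is the charging argument of~\cite[Section~5]{LO}.

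\begin{lem}\label{lem:charge}
Let $G$ be $M$-minor-free, let $0\le x\le1$, and suppose that $x_v\le\varepsilon$ for all $v$ outside a set $U$. Let $\mathcal F$ be a family of $k$-cliques, each with fewer than $i$ vertices in $U$, and let $S$ be their union. Then
\[
\sum_{F\in\mathcal F}x^F=O\Bigl(\varepsilon\sum_{v\in S}x_v^r\Bigr).
\]
If $|U|=a$, the same holds with $S\setminus U$ in place of $S$.
\end{lem}

\begin{proof}
Order $V(G)$ as in Theorem~\ref{thm:mader}. Given $F\in\mathcal F$, let $Y$ consist of $i+1$ vertices of $F$ with the largest coordinates, and charge $F$ to the first vertex $w$ of $Y$. Some vertex of $Y\setminus\{w\}$ is outside $U$, and the $r-1$ vertices of $F\setminus Y$ have coordinates at most $x_w$. Hence $x^F\le\varepsilon x_w^r$. Each $w$ comes from $O(1)$ sets $Y$, and each $Y$ from at most $m_*$ cliques. If $|U|=a$, first move $U$ to the end of the order. Each vertex still has $O(1)$ later neighbors, and now $w\notin U$.
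\end{proof}

\section{Stability, and complete minors}\label{sec:stab}

The function
\[
\Psi(\beta)=\frac{m_*}r\binom ai\Bigl(\frac\beta a\Bigr)^{i/k}(1-\beta)^{r/k}
\]
has $i/k$ as its only maximizer on $[0,1]$. Put $c=k\Psi(i/k)=\frac{m_*}r\binom ai(i/a)^{i/k}r^{r/k}$. For $K_{s,t}$ this is the constant of Theorem~\ref{thm:asym}.

Let $H_0$ be the graph of order $h$ formed by copies of $K_{d+1}$ and at most $d$ further isolated vertices. It is admissible and has $m_*n/r+O(1)$ cliques of order $r$. Spreading mass $i/k$ evenly over $K_a$ and mass $r/k$ evenly over $H_0$ shows that
\begin{equation}\label{eq:lower}
\rho(\CC_k(K_a\vee H_0))\ge(c-o(1))n^{i/k}.
\end{equation}

\begin{prop}\label{prop:stab}
Let $G$ run through $M$-minor-free graphs of order $n\to\infty$ with $\rho(\CC_k(G))\ge(c-o(1))n^{i/k}$, and let $x$ be a Perron vector of $\CC_k(G)$. Then $\rho(\CC_k(G))=(c+o(1))n^{i/k}$, and $G$ has a clique $A$ of order $a$ such that $x_u^k\to i/(ka)$ for $u\in A$ and $\max_{v\notin A}x_v\to0$.
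\end{prop}

\begin{proof}
Let $U=\{v:x_v>1/\log n\}$, and let $W$ be the mass outside $U$. Let $Z$ be the set of vertices outside $U$ with more than $a$ neighbors in $U$. Since $|U|\le(\log n)^k$, Lemma~\ref{lem:common} shows that $|Z|\le n^{o(1)}$ and that at most $n^{o(1)}$ of the $k$-cliques have more than $i$ vertices in $U\cup Z$. The $k$-cliques with fewer than $i$ vertices in $U$ have total weight $o(n^{i/k})$, by Lemma~\ref{lem:charge} and H\"older's inequality $\sum_vx_v^r\le n^{i/k}$.

Any other $k$-clique is the union of an $i$-clique $B\subseteq U$ and an $r$-clique $Q$ disjoint from $U\cup Z$. Its weight is at most $\frac1r\sum_{v\in Q}x^Bx_v^r$. A pair $(B,v)$ occurs for at most $m_*$ cliques, and for fixed $v$ all the sets $B$ lie in $N(v)\cap U$, which has at most $a$ elements. Choose $A\subseteq U$ with $|A|\le a$ to maximize $\pi=S_i(G[A],x)$, and let $\beta$ be its mass. By H\"older's inequality,
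\[
\frac{\rho(\CC_k(G))}{kn^{i/k}}\le\frac{m_*}r\,\pi W^{r/k}+o(1).
\]
Pad $x_A$ with zeros to length $a$. By~\eqref{eq:mac},
\[
\pi\le e_i(x_A)\le\binom ai\Bigl(\frac\beta a\Bigr)^{i/k},\qquad W\le1-\beta .
\]
So the previous bound is at most $\Psi(\beta)+o(1)\le c/k+o(1)$.

By hypothesis, then, $\beta\to i/k$ and each of the last three displayed inequalities is tight up to $o(1)$. The equality case of~\eqref{eq:mac} and compactness give $|A|=a$ and $x_u^k\to i/(ka)$ on $A$. From $e_i(x_A)-\pi\to0$ it follows that all $i$-subsets of $A$ are cliques. As $i\ge2$ or $a=1$, the set $A$ is a clique. Finally $U\setminus A$ has mass $1-\beta-W\to0$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
The bound~\eqref{eq:lower} allows us to apply Proposition~\ref{prop:stab} to the extremal graphs and to $K_{s-1}\vee bK_t$, which has $n-O(1)$ vertices. In the latter graph a vertex $v$ outside $K_{s-1}$ has bounded degree, so the Lagrange condition for~\eqref{eq:var} gives $\rho x_v^{k-1}=O(1)$. Hence $x_v\to0$ and $A=V(K_{s-1})$.
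\end{proof}

\subsection*{The value of a vertex}

For the rest of the paper $n$ is large, $G$ is an extremal graph, $\lambda=\rho(\CC_k(G))$, and $x$ and $A$ are as in Proposition~\ref{prop:stab}. For $r\le\ell\le k$ put $\kappa_\ell=e_{k-\ell}(x_A)$. These numbers have positive limits, whereas $\lambda\to\infty$. For admissible $J$ define
\[
\Lambda(J)=\max_{y\ge0}\Bigl(\sum_{\ell=r}^k\kappa_\ell S_\ell(J,y)-\frac\lambda k\sum_{v\in V(J)}y_v^k\Bigr).
\]
If $m_\ell(v)$ is the number of $\ell$-cliques of $J$ through $v$, the \emph{value} of $v$ is
\[
g_J(v)=\max_{z\ge0}f_{J,v}(z),\qquad\text{where}\quad f_{J,v}(z)=\sum_{\ell=r}^k\frac{\kappa_\ell m_\ell(v)}\ell z^\ell-\frac\lambda kz^k .
\]
Put $\Gamma(J)=\sum_vg_J(v)$. Both $\Lambda$ and $\Gamma$ are additive over components. For $0\le\delta\le d$ let $\varphi(\delta)$ be the value of a vertex of $K_{\delta+1}$, and put $g_*=\varphi(d)$. The inequalities $y^Q\le\frac1{|Q|}\sum_{v\in Q}y_v^{|Q|}$ and $m_\ell(v)\le\binom{d_J(v)}{\ell-1}$ give
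\begin{equation}\label{eq:chain}
\Lambda(J)\le\Gamma(J)\le\sum_v\varphi(d_J(v))\le|J|\,g_* .
\end{equation}
If all components of $J$ are vertex-transitive, then $\Lambda(J)=\Gamma(J)$, as one sees by taking $y$ constant on each component.

For fixed $\alpha\ge0$ and bounded coefficients $\alpha_\ell$ we have
\begin{equation}\label{eq:scale}
\max_{z\ge0}\Bigl((\alpha+o(1))\frac{\kappa_r}rz^r+\sum_{\ell=r+1}^k\alpha_\ell z^\ell-\frac\lambda kz^k\Bigr)=\Bigl(\Bigl(\frac\alpha{m_*}\Bigr)^\sigma+o(1)\Bigr)g_* .
\end{equation}
Indeed, after the substitution $z=\lambda^{-1/i}\zeta$ the expression in parentheses on the left becomes $\lambda^{-r/i}\bigl(\alpha\kappa_r\zeta^r/r-\zeta^k/k+o(1)(\zeta^r+\zeta^k)\bigr)$. Its maximum is $\lambda^{-r/i}(\frac1r-\frac1k)\bigl((\alpha\kappa_r)^\sigma+o(1)\bigr)$, and $g_*$ is an instance with $\alpha=m_*$. In particular, uniformly in $J$ and $v$,
\begin{equation}\label{eq:value}
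g_J(v)=\bigl((m_r(v)/m_*)^\sigma+o(1)\bigr)g_* .
\end{equation}

Let $T$ be the set of common neighbors of $A$, and let $R=V(G)\setminus(A\cup T)$. The \emph{light part} $H$ is $G[T]$ with the vertices of $R$ added as isolated vertices. It is admissible and has order $h$. If $R=\emptyset$, then $G=K_a\vee H$.

\begin{prop}\label{prop:light}
Let $H'$ be any admissible graph of order $h$.
\begin{enumerate}
\item[(a)] If $R=\emptyset$, then $\Lambda(H')\le\Lambda(H)$.
\item[(b)] If $r=1$, then $R=\emptyset$.
\item[(c)] If $r\ge2$, then $\Lambda(H')\le\Gamma(H)+o(g_*)$.
\end{enumerate}
\end{prop}

\begin{proof}
For every $M$-minor-free graph $G'$ of order $n$ and every $y\ge0$ we have $S_k(G',y)-\frac\lambda k\sum_vy_v^k\le0$, with equality for $(G,x)$. Take $G'=K_a\vee H'$ with the coordinates $x_A$ on $K_a$, and cancel the terms that involve only $A$. This gives
\begin{equation}\label{eq:compare}
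\Lambda(H')\le\sum_{F\not\subseteq A}x^F-\frac\lambda k\sum_{v\notin A}x_v^k,
\end{equation}
where $F$ runs over $k$-cliques of $G$. Part (a) follows.

Consider the $k$-cliques that meet $R$. Each has at most $i$ vertices in $A$. Put $\theta=1-i/a$. If $r\ge2$, then $i=a$ and $\theta=0$, and none has exactly $i$. If $r=1$, those with exactly $i$ that contain a given $v\in R$ have total weight at most $(\theta+o(1))\kappa_1x_v$, because $v$ misses a vertex of $A$ and $\binom{a-1}i/\binom ai=\theta$. By Lemma~\ref{lem:charge}, those with fewer than $i$ have total weight $o(1)\sum_{v\in S}x_v^r$, where $S$ consists of $R$ and its neighbors in $T$. Lemma~\ref{lem:common} gives $|S|\le t|R|$. Thus the right side of~\eqref{eq:compare} is at most
\[
\sum_{v\in T}f_{H,v}(x_v)+\sum_{v\in R}\Bigl(\theta\frac{\kappa_r}rx_v^r-\frac\lambda kx_v^k\Bigr)+o(1)\sum_{v\in S}x_v^r .
\]
Maximize over each coordinate separately. By~\eqref{eq:scale}, the last sum changes the maximum at a vertex of $S$ by only $o(g_*)$. Therefore
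\begin{equation}\label{eq:key}
\Lambda(H')\le\Gamma(G[T])+(\theta^\sigma+o(1))|R|\,g_*\le\bigl(h-(1-\theta^\sigma-o(1))|R|\bigr)g_* .
\end{equation}
Apply this to $H'=H_0$, noting that $\theta<1$. If $r=1$, then $\Lambda(H_0)=(h-o(1))g_*$ by~\eqref{eq:value}, so $|R|=o(1)$ and (b) holds. If $r\ge2$, then $\Lambda(H_0)\ge(h-d)g_*$, so $|R|=O(1)$. Now the first inequality in~\eqref{eq:key} gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kt}]
Here $r=1$ and $H$ is edgeless, so $G=K_a\vee\overline{K_{n-a}}$. It remains to compute $\rho(B)$ for $n>a$. By~\eqref{eq:mac}, $B$ has a Perron vector equal to some $u$ on $K_a$ and some $v$ elsewhere, and $u,v>0$ as in the proof of Lemma~\ref{lem:reduce}. The Lagrange conditions read
\[
\rho(B)-\binom{a-1}{k-1}=\binom{a-1}{k-2}(n-a)\frac vu,\qquad \rho(B)\Bigl(\frac vu\Bigr)^{k-1}=\binom a{k-1}.
\]
Together they give the stated equation, whose left side increases for $\lambda>\binom{a-1}{k-1}$.
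\end{proof}

\section{Degree sequences of admissible graphs}\label{sec:deg}

From now on $M=K_{s,t}$, so that $d=t-1$, and we put $E=\binom t2$. We begin with two lemmas on graphs of order $t+1$ and $t+2$. The criterion in the first is from~\cite{ZL}.

\begin{lem}\label{lem:t1}
A graph of order $t+1$ is admissible exactly when its complement has no component of order at most $s$. The graphs $F_{s,t}$ for $q\ge2$, $D_{s,t}$ for $q=2$, and $\overline P$ for $t=8$ are admissible.
\end{lem}

\begin{proof}
At order $t+1$ a $K_{u,t+1-u}$ minor is a spanning subgraph, and it exists exactly when some components of the complement have $u$ vertices in total. This gives the criterion, which $F_{s,t}$ satisfies.

Let $J$ be $D_{s,t}$ or $\overline P$. Since $J$ is connected, each minor of order $t+1$ is a subgraph of $J/vw$ for some edge $vw$. The complement of $J/vw$ is $\overline J-v-w$ with one more vertex, joined to the common neighbors of $v$ and $w$ in $\overline J$. As $\overline J$ has diameter two, this complement is connected whenever $\overline J-v-w$ is. This always holds for the Petersen graph, which is $3$-connected. The complement of $D_{s,t}$ is a $5$-cycle with two nonadjacent vertices blown up into independent sets of size at least two. Deleting $v$ and $w$ can disconnect it only if both lie outside these sets, and then $J/vw=F_{s,t}$.
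\end{proof}

For $u\in\{2,3\}$ and $n_1+\dots+n_u=t+1-u$, define $J(n_1,\dots,n_u)$ as follows. Take a clique divided into classes of sizes $n_1,\dots,n_u$, and a disjoint star with center $z$ and leaves $z_1,\dots,z_u$. Join $z_\ell$ to the clique vertices outside the $\ell$th class. The clique vertices have degree $d$, the vertex $z$ has degree $u$, and $z_\ell$ has degree $t+2-u-n_\ell$. Note that $D_{s,t}=J(s,d-s)$.

The next lemma is in~\cite{LO}, and its classification for $q\le2$ is in~\cite{ZL}. In the complement it concerns graphs of diameter two with $\nu$ vertices and $2\nu-5$ edges, which were characterized by Henning and Southey~\cite{HS}. We give a short proof that starts from a vertex of minimum degree.

\begin{lem}\label{lem:t2}
Let $J$ be connected and admissible, with $t+2$ vertices and $E+2$ edges. Then $t=8$ and $J=\overline P$, or $J=J(n_1,\dots,n_u)$ with all $n_\ell\ge s$, in which case $u\le q$. Attaching a pendant vertex anywhere in $J$ produces a $K_{1,t}$ minor.
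\end{lem}

\begin{proof}
The graph $Y=\overline J$ has $2t-1$ edges, minimum degree at least two, and no vertex adjacent to all others. Any two nonadjacent vertices of $Y$ have a common neighbor in $Y$, for otherwise contracting them in $J$ gives a vertex of degree $t$. In the next three paragraphs adjacency refers to $Y$.

Suppose that $Y$ has minimum degree at least three. Its average degree is less than four, so it has a vertex $v$ of degree three. Each of the $t-2$ nonneighbors of $v$ has a neighbor in $N(v)$, so the degrees in $N(v)$ sum to at least $t+1$. Hence $4t-2=2e(Y)\ge3+(t+1)+3(t-2)$, which is an equality. Thus $N(v)$ is independent, and each nonneighbor of $v$ has degree three and exactly one neighbor in $N(v)$. This holds for every $v$ of degree three. A vertex of larger degree would therefore be adjacent to $v$ and to all nonneighbors of $v$, leaving the other two neighbors of $v$ with degree one. So $Y$ is cubic, $t=8$, and $Y$ has girth five. It is the Petersen graph.

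Now suppose that some vertex has just two neighbors, $w_1$ and $w_2$. The $t$ vertices other than $w_1,w_2$ fall into sets $X_1$, $X_2$ and $Z$, according as they are adjacent to $w_1$ only, to $w_2$ only, or to both. If $X_1=\emptyset$, then $w_1w_2\notin E(Y)$, so every vertex of $X_2$ has a neighbor in $Z$ and $e(Y)\ge2t$, which is false. Hence $X_1$, and likewise $X_2$, is nonempty. Every vertex of $X_1$ is within distance two of every vertex of $X_2$ in $Y-w_1-w_2$. So $X=X_1\cup X_2$ lies in one component of that graph, and
\[
e(Y)\ge2|Z|+|X|+(|X|-1)=2t-1 .
\]
Equality shows that $Y[X]$ is a tree and that all other edges join $\{w_1,w_2\}$ to $X\cup Z$.

To be within distance two of both $w_1$ and $w_2$, each vertex of $X_1$ needs a neighbor in $X_2$, and conversely. We may assume that the tree has a leaf in $X_1$. The neighbor of such a leaf lies in $X_2$ and is adjacent to the rest of $X_2$. So $Y[X_2]$ is connected, and counting the edges of the tree shows that all vertices of $X_1$ are leaves. Every vertex of $X_2$ is then the neighbor of such a leaf, so $X_2$ is a clique and $|X_2|\le2$. In terms of $J$, this says that $J=J(n_1,\dots,n_u)$, with clique $X_1\cup Z$, center $w_1$ and leaves $X_2\cup\{w_2\}$.

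The complement of $J/zz_\ell$ has a component of order $n_\ell+1$, so $n_\ell\ge s$ by Lemma~\ref{lem:t1}. For the last claim it suffices to cover $V(J)$ by connected sets that have $t-1$ neighbors each. In $\overline P$ take the edges. In $J(n_1,\dots,n_u)$ take the single clique vertices and the sets $\{z,z_\ell,z_{\ell'}\}$ with $\ell\ne\ell'$.
\end{proof}

Call a connected admissible graph \emph{exceptional} if it has order $t+1$ and a disconnected complement, or order $t+2$ and $E+2$ edges. For $\nu=b_0t+p_0$ with $0\le p_0<t$, put $\Pi_\nu=b_0K_t\cup K_{p_0}$. For graphs of equal order write $J\preceq J'$ if, for every $\ell$, the sum of the $\ell$ largest degrees of $J$ is at most the corresponding sum for $J'$. By the weak majorization inequality~\cite{MOA}, this implies $\sum_v\psi(d_J(v))\le\sum_v\psi(d_{J'}(v))$ for every nondecreasing convex $\psi$. Special cases of the following proposition appear in~\cite{ZL} and~\cite{LO}.

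\begin{prop}\label{prop:major}
Let $J$ be a connected admissible graph of order $\nu$. Then $J$ is exceptional or $J\preceq\Pi_\nu$. If $J$ is $d$-regular, then $J=K_t$.
\end{prop}

\begin{proof}
Both claims are clear if $\nu\le t$, which is always so when $t=2$. If $t=3$ and $\nu>3$, then $J$ has no $K_{1,3}$ or $K_{2,2}$ minor. So it is a path, and again both claims hold. Let $\nu>t\ge4$. The graph $J$ is not $d$-regular: for $\nu=t+1$ this follows from Lemma~\ref{lem:t1}, and for larger $\nu$ Theorem~\ref{thm:djs} gives $2e(J)\le td+2(\nu-t)<\nu d$.

Assume that $J$ is not exceptional, and write $\nu=b_0t+p_0$ as above. Let $\Sigma_\ell$ be the sum of the $b_0t+\ell$ largest degrees. As all degrees are at most $d$, we need only show that $\Sigma_\ell\le b_0td+\ell(p_0-1)$ for $1\le\ell\le p_0$. If $b_0\ge2$, then by Theorem~\ref{thm:djs},
\[
\Sigma_\ell\le2e(J)\le b_0td+2p_0-(b_0-1)t(d-2)\le b_0td+p_0-1 .
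\]
Let $b_0=1$. If $p_0=1$, then $\overline J$ is connected, so $2e(J)\le td$ as required. If $p_0\ge2$ and $e(J)<E+p_0$, then, since all degrees are positive,
\[
\Sigma_\ell\le td+2p_0-2-(p_0-\ell)\le td+\ell(p_0-1).
\]
By Theorem~\ref{thm:djs}, the remaining case is $e(J)=E+p_0$ with $p_0\ge3$. Here at most $p_0-3$ vertices have degree one. Otherwise, deleting $p_0-2$ of them would leave a graph as in Lemma~\ref{lem:t2}, to which no pendant vertex can be attached. Hence
\[
\Sigma_\ell\le td+2p_0-2(p_0-\ell)+(p_0-3)\le td+\ell(p_0-1).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:convex}
Let $r\le2$, and let $J$ be admissible with $J\preceq\Pi_{|J|}$. Then $\Lambda(J)\le\Lambda(\Pi_{|J|})$, and the inequality is strict if some component of $J$ is not complete.
\end{cor}

\begin{proof}
Each sequence $\delta\mapsto\binom\delta{\ell-1}$ is nondecreasing and convex. Hence $\varphi$ is a maximum of nondecreasing convex sequences, and has these two properties itself. By~\eqref{eq:chain},
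\[
\Lambda(J)\le\Gamma(J)\le\sum_v\varphi(d_J(v))\le\Gamma(\Pi_{|J|})=\Lambda(\Pi_{|J|}).
\]
A component that is not complete has a vertex $v$ with two nonadjacent neighbors. Then $m_3(v)<\binom{d_J(v)}2$, and $f_{J,v}$ is maximized at a positive point because $m_r(v)>0$. Since $\kappa_3>0$, we get $g_J(v)<\varphi(d_J(v))$.
\end{proof}

\section{All residues when $k\le s$}\label{sec:low}

In this section $r=1$ and $s\ge3$. By Proposition~\ref{prop:light}, $G=K_{s-1}\vee H$, and $H$ maximizes $\Lambda$ among the admissible graphs of order $h$. By Proposition~\ref{prop:major} and Corollary~\ref{cor:convex}, each component of $H$ is complete or exceptional. We choose among these components with an expansion from~\cite[Section~5]{LO}. Let $D_2(J)=\sum_vd_J(v)^2$, let $c_3(J)$ count the triangles of $J$, and put $\xi=(\kappa_1/\lambda)^{1/(k-1)}$, which tends to zero.

\begin{lem}\label{lem:expand}
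For admissible $J$ of bounded order,
\[
\Lambda(J)=\frac{k-1}k\kappa_1|J|\,\xi+\kappa_2e(J)\,\xi^2+\Bigl(\frac{\kappa_2^2D_2(J)}{2(k-1)\kappa_1}+\kappa_3c_3(J)\Bigr)\xi^3+O(\xi^4).
\]
\end{lem}

\begin{proof}
A maximizer $y$ is positive, since $\kappa_1>0$. It satisfies $\lambda y_v^{k-1}=\kappa_1+O(\eta+\eta^{k-1})$, where $\eta=\max_vy_v$. Hence $\eta=O(\xi)$ and $y_v=\xi+w_v\xi^2$ with $w_v=O(1)$. At any vector of this form, the function defining $\Lambda(J)$ equals the first two terms above plus
\[
\Bigl(\kappa_3c_3(J)+\sum_v\bigl(\kappa_2d_J(v)w_v-\tfrac{k-1}2\kappa_1w_v^2\bigr)\Bigr)\xi^3+O(\xi^4).
\]
Maximize over each $w_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Put $\df(J)=d|J|-2e(J)$. Since $g_*=\Lambda(K_t)/t$, each component $J$ of $H$ satisfies
\[
|J|g_*-\Lambda(J)=\tfrac12\kappa_2\df(J)\xi^2+O(\xi^3).
\]
The left sides are nonnegative and have sum at most $hg_*-\Lambda(\Pi_h)=O(\xi^2)$. Also $\df(J)\ge1$ unless $J=K_t$. So $H$ has $O(1)$ components other than $K_t$. By Lemma~\ref{lem:expand}, no admissible replacement of boundedly many components can decrease $\df$. Nor can it preserve $\df$ and increase both $D_2$ and $c_3$. The computations of $D_2$ and $c_3$ below follow~\cite{LO}.

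\emph{Step 1: the components.} At most one component is a clique of order less than $t$, because moving a vertex from the smaller of two such cliques to the larger gains edges.

Let $J$ be a component of order $t+1$. Its complement $Y$ has at least two and at most $q$ components. Comparing the number of edges with that of $F_{s,t}$ shows that $Y$ is a forest with $q$ trees. For such forests $D_2(J)-D_2(Y)$ is constant, and so is $c_3(J)-\frac12D_2(Y)$, by inclusion--exclusion. Thus $Y$ maximizes $D_2(Y)$. A tree of order $\nu$ has $D_2=\sum_{vw}(d_Y(v)+d_Y(w))\le\nu(\nu-1)$, where the sum is over its edges, with equality only for a star. By strict convexity all the stars but one have the least allowed order $s+1$. So $J=F_{s,t}$.

Assign a \emph{size} and a \emph{rate} to each component other than $K_t$:
\[
\begin{array}{c|ccc}
&K_\nu\ (\nu<t)&F_{s,t}&\text{order }t+2\\\hline
\text{size}&\nu&1&2\\
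\text{rate}&\nu&2q-1&3
\end{array}
\]
In each case $\df=\text{size}\cdot(t-\text{rate})$. The sum of the sizes is congruent to $p$ modulo $t$.

\emph{Step 2: $q=1$.} The only possible exceptional component is $\overline P$, with $t=8$ and $\df(\overline P)=10$. If it is absent, then $H=\Pi_h$. If it is present, then $\df(H)\le\df(\Pi_h)=p(8-p)\le16$. Any further component other than $K_8$ would add at least $7$, so $H=(b-1)K_8\cup\overline P$ and $p=2$. For $t=8$ and $p=2$ this graph does beat $\Pi_h$, since $10<12$.

\emph{Step 3: $q\ge2$.} Put $\mu=\max(p,2q-1)$, so that $3\le\mu<t$. Comparison with $\Pi_h$ and $(b-p)K_t\cup pF_{s,t}$ gives $\df(H)\le p(t-\mu)$. The exceptional components have rate at most $\mu$, so their sizes sum to at most $p$. The sum of all sizes is therefore less than $p+t$, and hence equals $p$. Now a small clique also has rate at most $\mu$, and the bound on $\df(H)$ forces all rates to equal $\mu$.

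If $p=0$ or $p>2q-1$, it follows that $H=\Pi_h$. Let $p=2q-1$. Then $e(H)=e(\Pi_h)$. Moreover all degrees of $H$ lie in $[p-1,d]$: the minimum degree of $F_{s,t}$ is $(q-1)(s+1)$, and a component of order $t+2$ has minimum degree at least two and can occur only if $p=3$. Hence $H\preceq\Pi_h$, and Corollary~\ref{cor:convex} gives $H=\Pi_h$.

If $1\le p\le2q-2$, there is no small clique. So $H=(b-p)K_t\cup pF_{s,t}$, or else $q=p=2$ and $H=(b-1)K_t\cup J$ with $J=J(n_1,n_2)$ or $J=\overline P$. For $q=p=2$ all these graphs have the same number of edges, and
\[
D_2(J(n_1,n_2))=d^3+(n_1+1)^2+(n_2+1)^2+4,\qquad c_3(J(n_1,n_2))=\binom d3+\binom{n_1}2+\binom{n_2}2 .
\]
Subject to $n_1+n_2=d$ and $n_1,n_2\ge s$, both are largest only for $D_{s,t}$. If $t=8$, then $s=3$, and $(D_2,c_3)$ is $(388,44)$ for $D_{3,8}$ and $(360,30)$ for $\overline P$. Finally, $D_2(F_{s,t})=D_2(D_{s,t})-4$ and $c_3(F_{s,t})=c_3(D_{s,t})$. So replacing $2F_{s,t}$ by $K_t\cup D_{s,t}$ raises $D_2$ by $2(s-1)(d-s-1)>0$ and $c_3$ by $s(d-s)>0$. Thus $H=(b-1)K_t\cup D_{s,t}$ when $q=p=2$.
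\end{proof}

\section{All residues when $k>s$}\label{sec:high}

Now $r=j\ge2$ and $\sigma=k/(s-1)$. We call $(k,s,t)=(9,8,8)$ the \emph{special case}. In view of~\eqref{eq:value}, put
\[
\omega(J)=\sum_v\Bigl(\frac{m_j(v)}{m_*}\Bigr)^\sigma,\qquad\gamma(\delta)=\Bigl(\frac1{m_*}\binom\delta{j-1}\Bigr)^\sigma .
\]
These quantities do not depend on $n$. The sequence $\gamma$ is nondecreasing and convex, with $\gamma(d)=1$. We have $\omega(J)\le\sum_v\gamma(d_J(v))$, with equality for unions of cliques.

\begin{lem}\label{lem:omega}
Let $J$ be connected and admissible of order $\nu$, with $J\ne\overline P$ in the special case. Then $\omega(J)\le\omega(\Pi_\nu)$. The inequality is strict if $J$ is exceptional. It is also strict if $\nu\ge j\ge3$ and $J$ is not complete.
\end{lem}

\begin{proof}
If $J$ is not exceptional, the inequality follows from Proposition~\ref{prop:major}. Suppose that it is an equality and $\nu\ge j\ge3$. Then some vertex has degree at least $j-1$. Every such vertex $v$ has $m_j(v)=\binom{d_J(v)}{j-1}$, so its neighbors form a clique and have degree at least $j-1$ themselves. As $J$ is connected, it is complete.

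Let $J$ be exceptional. For $1\le\delta\le t-s$ we have, as in~\cite[Section~6]{LO},
\[
\Bigl(\frac\delta d\Bigr)^{\sigma-1}\le\Bigl(1-\frac{s-1}d\Bigr)^{2/(s-1)}\le\exp(-2/d)<\frac d{t+1}.
\]
Since $\gamma(\delta)\le(\delta/d)^{\sigma(j-1)}$, this gives
\begin{equation}\label{eq:gamma}
\gamma(\delta)<\Bigl(\frac\delta{t+1}\Bigr)^{j-1}\qquad(1\le\delta\le t-s).
\end{equation}

Suppose that $\nu=t+1$, and consider a component of $\overline J$ of order $\ell$, so that $s+1\le\ell\le t$. The degrees in $J$ of its vertices lie in $[t+1-\ell,d]$. Their sum is at most $(\ell-1)d+(t+1-\ell)$, because the component has at least $\ell-1$ edges. By convexity and~\eqref{eq:gamma}, they contribute at most $\ell-1+\gamma(t+1-\ell)<\ell t/(t+1)$ to $\omega(J)$. Summing over the components gives $\omega(J)<t$.

Suppose that $\nu=t+2$, so that $\omega(\Pi_\nu)=t+2\gamma(1)$, and apply Lemma~\ref{lem:t2}. The graph $J(n_1,n_2,n_3)$ has $t-2$ degrees equal to $d$, and four degrees that are at most $t-s$ and sum to $2t+2$. So $\omega(J)<t$ by~\eqref{eq:gamma}. The graph $J(n_1,n_2)$ has $t-1$ degrees equal to $d$. Its other degrees $2$, $n_1+1$, $n_2+1$ are at most $t-s$, and their squares sum to less than $(t+1)^2$. So $\omega(J)<t$ if $j\ge3$. For $j=2$ we must show that
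\[
(n_1+1)^\sigma+(n_2+1)^\sigma+2^\sigma<(n_1+n_2)^\sigma+2 .
\]
The right side minus the left increases with $n_1$ and $n_2$, so we may take $n_1=n_2=s$. Here $\sigma=\frac{s+1}{s-1}$ equals $3$ or lies in $(1,2]$. The binomial series of $(1+z)^\sigma+(1-z)^\sigma$ thus has nonnegative coefficients. Keeping its first two terms at $z=1/\sigma$ and multiplying by $(s+1)^\sigma$ gives
\[
(2s)^\sigma+2^\sigma\ge2(s+1)^\sigma+2(s+1)^{\sigma-1}.
\]
It remains to see that $(s+1)^{\sigma-1}>2^\sigma-1$. This reads $9>7$ if $s=2$. If $s\ge3$, it follows from $4^{\sigma-1}-2^\sigma+1=(2^{\sigma-1}-1)^2>0$.

Finally let $J=\overline P$ and $t=8$. If $j\ge3$, then $\omega(J)\le10(6/7)^2<8$. If $j=2$, then $s\le7$, so $\sigma\ge4/3$, and the claim is that $8(7/6)^\sigma+2\cdot6^{-\sigma}>10$. The left side is convex in $\sigma$, and equals $10$ at $\sigma=0$ and $10.008\ldots$ at $\sigma=4/3$. The claim follows.
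\end{proof}

\begin{lem}\label{lem:pack}
Let $H'$ have order $h$, and let each of its components be a clique of order at most $t$ or, in the special case, a copy of $\overline P$. Then $\omega(H')\le\omega(H^*)$. Equality implies that $H'=H^*$, or that $0<p<j$ and $H'$ has $b$ components $K_t$.
\end{lem}

\begin{proof}
The sequence $\omega_\nu=\omega(K_\nu)=\nu\gamma(\nu-1)$, with $\omega_0=0$, is convex, and strictly so at each $\nu\ge j-1$. Regard $H'$ as a partition of $h$. While there are two parts smaller than $t$, move a vertex from the smallest such part to the largest. This never decreases $\omega$, and it ends at $\Pi_h$. If initially there are at least two such parts and their sum is at least $j$, then some move enlarges a part of size at least $j-1$ and gains strictly. This proves the lemma outside the special case.

In the special case $\sigma=9/7$, and
\[
\omega_1=0,\qquad\omega_2=0.163\ldots,\qquad\omega(\overline P)-8=0.202\ldots,\qquad\omega_3=0.599\ldots .
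\]
Count each $\overline P$ as two parts, of sizes $8$ and $2$, and raise $\omega_2$ to $\omega(\overline P)-8$. The sequence stays strictly convex, so the same argument applies. Equality now also requires that a part of size $2$ come from $\overline P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
The components of $H^*$ are vertex-transitive, so $\Lambda(H^*)=\Gamma(H^*)$. By Proposition~\ref{prop:light}(c) and~\eqref{eq:value},
\[
\sum_{v\in V(H)}\Bigl(1-\frac{g_H(v)}{g_*}\Bigr)\le h-\frac{\Gamma(H^*)}{g_*}+o(1)=h-\omega(H^*)+o(1)=O(1).
\]
All terms on the left are nonnegative, and by~\eqref{eq:value} those with $m_j(v)<m_*$ are bounded away from zero. So there are $O(1)$ such terms, and summing them gives $h-\omega(H)\le h-\omega(H^*)+o(1)$. Both $h-\omega(H)$ and $h-\omega(H^*)$ lie in a finite set independent of $n$. Hence $\omega(H)\ge\omega(H^*)$ for large $n$.

Form $H'$ by replacing each component $J$ of $H$ with $\Pi_{|J|}$, except that copies of $\overline P$ are kept in the special case. Lemmas~\ref{lem:omega} and~\ref{lem:pack} give $\omega(H)\le\omega(H')\le\omega(H^*)$, so equality holds throughout. Thus no replaced component is exceptional, and $H'$ is as described in Lemma~\ref{lem:pack}.

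We claim that $H$ fits the same description. If $j\ge3$, this holds because, by Lemma~\ref{lem:omega}, the replacement changes only components of order less than $j$. If $j=2$ and $R=\emptyset$, then $\Lambda(H)\ge\Lambda(H')$ by Proposition~\ref{prop:light}(a), and Corollary~\ref{cor:convex} gives $H=H'$. If $j=2$ and $R\ne\emptyset$, then $H$ and $H'$ have an isolated vertex, so $p=1$ and $\omega(H)=h-1$. All other vertices of $H$ then have degree $d$, and $H=bK_t\cup K_1$ by Proposition~\ref{prop:major}. This proves the claim.

If $p=0$ or $p\ge j$, then $H=H^*$ has no isolated vertex. So $R=\emptyset$ and $G=K_{s-1}\vee H^*$.

If $0<p<j$, then $G-X=K_{s-1}\vee bK_t$ for a set $X$ of $p$ vertices. A $k$-clique through a vertex $v\in X$ would have at least $k-p\ge s$ vertices in $G-X$, all in one clique of order $s+t-1$. That clique together with $v$ would contain $K_{s,t}$. So no $k$-clique meets $X$, and $\CC_k(G)\cong\CC_k(K_{s-1}\vee H^*)$. The nonisomorphic graphs $K_{s-1}\vee H^*$ and $(K_{s-1}\vee bK_t)\cup pK_1$ are therefore both extremal.
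\end{proof}

\section{Concluding remarks}

The two answers for $K_{s,t}$ come from the same list of components, supplied by Proposition~\ref{prop:major}, and they differ because of the shape of $\varphi$. When $j\le1$, the function $\varphi$ is nearly affine, so the number of edges decides first and the exceptional graphs can profit from their extra edges. When $j\ge2$, the ratio $\varphi/g_*$ tends to $\gamma$, whose convexity outweighs those edges except for $\overline P$ in the special case.

For $j\ge3$, Liu and O~\cite[Section~6]{LO} prove their weighted clique inequality for all graphs of maximum degree at most $t-1$. That auxiliary result is of independent interest and is not reproved here. The classification does not need it, because the light part has no $K_{1,t}$ minor.

\end{document}
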